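\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[centering,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bb{\mathbf{b}}
\newcommand\K{\mathbb{K}}
\newcommand{\du}{\sqcup}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ind}{Ind}

\title{A short proof of the five growth rates for Betti numbers\\ of flag complexes with a forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito, Nevo and Tancer proved that the largest total Betti number of the clique complex of an $n$-vertex graph with no induced copy of $H$ has an exponential growth rate, and that this rate takes exactly five values as $H$ varies. We give a short, self-contained proof of their theorem, with the same constants.

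The hardest step is the sharp bound $2^{n/3}$ for graphs with no four independent vertices. Our argument for it inspects the neighbors of a single vertex and needs no classification of graphs.
\end{abstract}

\section{Introduction}

Extremal graph theory asks how large a parameter can be once a fixed configuration is excluded. In this paper the configuration is an induced subgraph, and the parameter is the total Betti number of the clique complex $\cl(G)$. Fix an arbitrary field $\K$. For a graph $H$ with at least one vertex, put
\[
b_H(n)=\max_G\sum_{i\geq -1}\dim_\K\widetilde H_i(\cl(G);\K),
\]
the maximum being over the graphs $G$ that have at most $n$ vertices and no induced copy of $H$. The graph with no vertices is allowed, so $b_H(n)\geq 1$.

With no restriction on $G$, the sum is at most $4^{n/5}$, and the complete multipartite graphs $K_{5,\dots,5}$ attain this value; see Adamaszek~\cite{Ada}. Adiprasito, Nevo and Tancer~\cite{ANT} showed that forbidding an induced subgraph can lower the base of this exponential in only four ways. Let $\Gamma_4\approx1.2434$ be the root in $[1,2]$ of $t^8=t^3+t^2+t+1$.

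\begin{theorem}[\cite{ANT}]\label{t:main}
For every $H$, the limit $c_H=\lim_{n\to\infty}\sqrt[n]{b_H(n)}$ exists. Moreover:
\begin{enumerate}[(i)]
\item If $H$ is not an induced subgraph of $K_{5,5,\dots}$, then $c_H=4^{1/5}$.
\item If $H=K_{i_1,\dots,i_m}$ with $5\geq i_1\geq\dots\geq i_m\geq1$, then $c_H$ equals a number $c'_{i_1}$ that depends on $H$ only through $i_1$. These numbers satisfy
\[
c'_5=3^{1/4},\qquad c'_4=2^{1/3},\qquad 8^{1/14}\leq c'_3\leq\Gamma_4,\qquad c'_2=c'_1=1 .
\]
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{t:main}. Table~\ref{tab:rates} lists the five rates and the graphs that give the lower bounds.

\begin{table}[htb]
\centering\small
\begin{tabular}{lll}
\toprule
$H$ & $c_H$ & complement of $G$: disjoint copies of\\
\midrule
not induced in $K_{5,5,\dots}$ & $4^{1/5}\approx1.3195$ & $K_5$\\
$i_1=5$ & $3^{1/4}\approx1.3161$ & $K_4$\\
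$i_1=4$ & $2^{1/3}\approx1.2599$ & $K_3$\\
$i_1=3$ & in $[8^{1/14},\Gamma_4]\approx[1.1601,1.2434]$ & the non-incidence graph of the Fano plane\\
$i_1\leq2$ & $1$ & the graph with no vertices\\
\bottomrule
\end{tabular}
\caption{The growth rates and the constructions for the lower bounds.}
\label{tab:rates}
\end{table}

To our knowledge, the only earlier proof is the one in~\cite{ANT}. Most of it is spent on the following statement, which yields $c'_4=2^{1/3}$.

\begin{theorem}[{\cite[Appendix A]{ANT}}]\label{t:K4}
If an $n$-vertex graph has no independent set of size four, then its clique complex has total reduced Betti number at most $2^{n/3}$.
\end{theorem}

The original argument passes to the complement and strengthens the induction hypothesis. It then goes through the possible neighborhoods of vertices of degree $3$, $4$ and $5$, classifies the surviving regular graphs with the help of triangulated surfaces, and treats squares of cycles, the icosahedron and several other graphs individually. None of these steps is needed here. We attach two integers to each neighbor of one vertex of minimum degree. They tell us how to order the neighbors so that the terms of Adamaszek's recursion are bounded by one fixed sequence, and the three degrees are handled together. We also shorten the proofs that the limit exists and that $c'_3\leq\Gamma_4$.

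Several ingredients are borrowed, though all are proved below. The recursion, the bound $4^{n/5}$ and the Fano plane example are from~\cite{Ada}, where the parallel with the Moon--Moser bound~\cite{MM} on maximal independent sets is pointed out. From~\cite{ANT} we take the argument for $c'_5$, the removal of vertices of large degree, and the idea that a vertex of small degree outside a triangle component improves the inductive bound. The step of deleting a set $S$ of vertices at the cost of a factor $2^{|S|}$ is used in~\cite{ANT} and, for sets meeting all cycles, goes back to Engstr\"om~\cite{Eng}.

\medskip\noindent
Outline: Section~\ref{s:prelim} sets up the recursion. Section~\ref{s:limit} proves that the limit exists and reduces Theorem~\ref{t:main} to forbidding one clique in the complement. Section~\ref{s:rates} gives all the estimates except Theorem~\ref{t:K4}, which is proved in Section~\ref{s:K4}. Section~\ref{s:remarks} records two by-products.

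\section{Preliminaries}\label{s:prelim}

As in~\cite{Ada,ANT}, we work with complements from now on. Let $\Ind(G)=\cl(\bar G)$ be the independence complex of $G$, and let $\bb(G)$ be the sum of its reduced Betti numbers over $\K$. Thus $\bb(\emptyset)=1$ and $\bb(K_s)=s-1$ for $s\geq1$. Let $\bb_H(n)=b_{\bar H}(n)$; this is the maximum of $\bb(G)$ over graphs with at most $n$ vertices and no induced $H$. Complementation turns $K_{i_1,\dots,i_m}$ into the disjoint union $K_{i_1}\du\dots\du K_{i_m}$.

We write $|G|$ for the number of vertices, $N(u)$ for the set of neighbors of $u$, and $N[u]=N(u)\cup\{u\}$. The next lemma is standard; see~\cite[Lemma~2.1]{Ada}.

\begin{lemma}\label{l:basic}
\begin{enumerate}[(a)]
\item $\bb(G\du G')=\bb(G)\,\bb(G')$. In particular, $\bb(G)=0$ if $G$ has an isolated vertex.
\item $\bb(G)\leq\bb(G-u)+\bb(G-N[u])$ for every vertex $u$.
\end{enumerate}
\end{lemma}

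\begin{proof}
The complex $\Ind(G\du G')$ is the join of $\Ind(G)$ and $\Ind(G')$, so (a) is the K\"unneth formula. For (b), note that $\Ind(G)$ arises from $\Ind(G-u)$ by attaching a cone over $\Ind(G-N[u])$, and apply the Mayer--Vietoris sequence.
\end{proof}

Each of our upper bounds has the form $\varphi(G)\leq1$, where
\[
\varphi(G)=x^{|G|}\,\bb(G)
\]
and $x\in(\frac34,1)$ is the reciprocal of the claimed rate. Lemma~\ref{l:basic}(b) becomes
\begin{equation}\label{e:delete}
\varphi(G)\leq x\,\varphi(G-u)+x^{\deg u+1}\,\varphi(G-N[u]).
\end{equation}

Let $v$ be a vertex, and list its neighbors in any order $v_1,\dots,v_d$. Put
\[
G_i=G-N[v_i]-\{v_1,\dots,v_{i-1}\},\qquad
r_i=\#\{j<i: v_j\text{ is not adjacent to }v_i\},
\]
so that $|G|-|G_i|=\deg v_i+1+r_i$. Use Lemma~\ref{l:basic}(b) to delete $v_1,\dots,v_d$ in turn. In the graph that remains, $v$ is isolated. Hence $\bb(G)\leq\sum_i\bb(G_i)$, which is Adamaszek's recursion:
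\begin{equation}\label{e:branch}
\varphi(G)\leq\sum_{i=1}^d x^{\deg v_i+1+r_i}\,\varphi(G_i).
\end{equation}

A \emph{minimal counterexample} is a graph $G$ in the class under study such that $\varphi(G)>1$, while $\varphi\leq1$ on all proper induced subgraphs of $G$. Our classes are closed under taking induced subgraphs, so it suffices to exclude minimal counterexamples. Such a graph is nonempty. If $d$ is its minimum degree, then \eqref{e:branch} at a vertex of degree $d$ gives
\begin{equation}\label{e:crude}
\varphi(G)\leq d\,x^{d+1}.
\end{equation}
Whenever we improve on the estimate $\varphi(G_i)\leq1$, it will be by the following lemma.

\begin{lemma}\label{l:low}
Let $J$ be a graph such that $\varphi\leq1$ on all its proper induced subgraphs, and let $u$ be a vertex of $J$.
\begin{enumerate}[(a)]
\item If $\deg_J u\leq1$, then $\varphi(J)\leq x^2$.
\item If $\deg_J u\leq2$ and the component of $u$ is not a triangle, then $\varphi(J)\leq x^3+x^4$.
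\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{e:branch} to $J$ at $u$. In (a) there is at most one term, and its exponent is at least $2$. In (b) we may assume that $J$ has minimum degree $2$, by (a) and the inequality $x^2\leq x^3+x^4$. There are then two terms, with exponents at least $3$. Both exponents equal $3$ only if the neighbors of $u$ are adjacent and have degree $2$, and then the component of $u$ is a triangle.
\end{proof}

\section{Existence of the limit}\label{s:limit}

Let $B$ be a nonempty graph such that no disjoint union of copies of $B$ contains an induced $H$. Taking $\lfloor n/|B|\rfloor$ copies and using Lemma~\ref{l:basic}(a), we get
\begin{equation}\label{e:lower}
\liminf_{n\to\infty}\sqrt[n]{\bb_H(n)}\geq\bb(B)^{1/|B|}.
\end{equation}

\begin{proposition}\label{p:all}
If $H$ is not an induced subgraph of $K_5\du K_5\du\cdots$, then $\sqrt[n]{\bb_H(n)}\to4^{1/5}$.
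\end{proposition}

\begin{proof}
The lower bound is \eqref{e:lower} with $B=K_5$. For the upper bound take $x=4^{-1/5}$. Whenever $\frac34<x<\frac45$, the sequence $d\,x^{d+1}$ increases up to $d=4$ and decreases afterwards. Here its largest value is $4x^5=1$. By \eqref{e:crude} there is no minimal counterexample, so $\bb(G)\leq4^{|G|/5}$ for all graphs $G$.
\end{proof}

For $r\geq1$, \emph{define} $c'_r$ as the least number $c\geq1$ such that $\bb(G)\leq c^{|G|}$ for every $K_r$-free graph $G$. Equivalently, $c'_r$ is the supremum of $1$ and the numbers $\bb(B)^{1/|B|}$, where $B$ is nonempty and $K_r$-free.

\begin{proposition}\label{p:reduce}
If $H$ is a disjoint union of $m$ cliques, the largest of size $r$, then $\sqrt[n]{\bb_H(n)}\to c'_r$.
\end{proposition}

\begin{proof}
A disjoint union of $K_r$-free graphs contains no copy of $H$. So the lower limit is at least $c'_r$, by \eqref{e:lower} and $\bb_H(n)\geq1$.

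Now fix $\lambda>c'_r\geq1$, and choose a positive integer $D$ with $\lambda^{-1}+\lambda^{-D-1}\leq1$. It suffices to show that
\[
\bb(G)\leq2^{mrD}\lambda^{|G|}
\]
for every $G$ with no induced $H$. We use induction on $|G|$. If some vertex has degree at least $D$, then Lemma~\ref{l:basic}(b) at that vertex gives the bound.

Otherwise, take a maximal family of disjoint $r$-cliques of $G$ with no edges between them. It has fewer than $m$ members, as $G$ has no induced $H$. Let $S$ consist of the vertices of these cliques and their neighbors. Then $|S|\leq mrD$, and $G-S$ is $K_r$-free by maximality. Eliminate the vertices of $S$ one at a time by Lemma~\ref{l:basic}(b). This bounds $\bb(G)$ by a sum of at most $2^{|S|}$ terms $\bb(J)$, with $J$ an induced subgraph of $G-S$. Each term is at most $\lambda^{|G|}$.
\end{proof}

The two propositions prove Theorem~\ref{t:main}, apart from the estimates for $c'_1,\dots,c'_5$.

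\section{The growth rates for a forbidden clique}\label{s:rates}

A graph without edges has $\bb\leq1$, so $c'_1=c'_2=1$. The graphs $B=K_3$ and $B=K_4$ show that $c'_4\geq2^{1/3}$ and $c'_5\geq3^{1/4}$. In this section and the next, $G$ is a minimal counterexample to the upper bound in question, $d$ is its minimum degree, and $v$ is a vertex of degree $d$.

\subsection{$K_5$-free graphs}

\begin{proposition}
$c'_5\leq3^{1/4}$.
\end{proposition}

\begin{proof}
Take $x=3^{-1/4}$. Since $3x^4=1$ and $5x^6<1$, the monotonicity noted in the proof of Proposition~\ref{p:all} shows that \eqref{e:crude} forces $d=4$. As $G$ is $K_5$-free, $v$ has two nonadjacent neighbors. Listing them first in \eqref{e:branch}, we get $\varphi(G)\leq3x^5+x^6<0.96$, a contradiction.
\end{proof}

\subsection{$K_3$-free graphs}

\begin{proposition}
$8^{1/14}\leq c'_3\leq\Gamma_4$.
\end{proposition}

\begin{proof}
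Let $B$ be the bipartite graph on the seven points and seven lines of the Fano plane in which a point is adjacent to the lines that miss it. An independent set consists of a set $A$ of points and a set $L$ of lines, each containing $A$. For fixed $A$, the sum of $(-1)^{|L|}$ over all such $L$ is $0$ if $A$ lies on a line, and $1$ otherwise. Hence
\[
\sum_{(A,L)}(-1)^{|A|+|L|}=\sum_{A\text{ on no line}}(-1)^{|A|}=-\sum_{A\text{ on some line}}(-1)^{|A|}=-(1-7+21-7)=-8 .
\]
Up to sign, this is the reduced Euler characteristic of $\Ind(B)$. So $\bb(B)\geq8$, and the lower bound follows.

For the upper bound take $x=1/\Gamma_4$. Then $x^5+x^6+x^7+x^8=1$ and $0.8<x<0.81$, whence $x^3+x^4<1<x^2+x^3$. The neighbors of $v$ are pairwise nonadjacent, so $r_i=i-1$, and \eqref{e:branch} gives
\[
\varphi(G)\leq T_d:=x^{d+1}+x^{d+2}+\dots+x^{2d}.
\]
We have $T_d<1$ for $d\leq2$ and $T_4=1$. Also $T_{d+1}-T_d=x^{d+1}(x^d+x^{d+1}-1)<0$ for $d\geq4$. Thus $d=3$.

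Let $v_1$ be a neighbor of $v$ of largest degree. If $\deg v_1\geq4$, the first term of \eqref{e:branch} is at most $x^5<x^7+x^8$. Otherwise $v_2$ has degree $3$ in $G$, and hence degree at most $2$ in $G_1$. By Lemma~\ref{l:low}(b), the first term is then at most $x^4(x^3+x^4)$. Either way $\varphi(G)\leq(x^7+x^8)+x^5+x^6=1$, a contradiction.
\end{proof}

\section{$K_4$-free graphs}\label{s:K4}

It remains to prove $c'_4\leq2^{1/3}$, which is Theorem~\ref{t:K4} in complementary form. Take $x=2^{-1/3}\approx0.7937$, and let $G$ be a $K_4$-free minimal counterexample. We will use $x^3+x^4<0.9$ and $x+x^7<1$.

\paragraph{Degrees.}
If $d\leq2$, then \eqref{e:crude} gives $\varphi(G)\leq1$. If some vertex has degree at least $6$, then \eqref{e:delete} gives $\varphi(G)\leq x+x^7<1$. So all degrees lie in $\{3,4,5\}$.

Call a neighbor of a vertex \emph{central} if it is adjacent to all other neighbors of that vertex. Among the vertices of degree $d$, \emph{choose $v$ without a central neighbor if possible}. Let $F$ be the complement of the graph induced on $N(v)$. For $u\in N(v)$, put
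\[
e(u)=\deg u-d\geq0,\qquad f(u)=\deg_F u .
\]
Since $u$ has $d-f(u)$ neighbors in $N[v]$,
\begin{equation}\label{e:out}
u\text{ has exactly }e(u)+f(u)\text{ neighbors outside }N[v].
\end{equation}

\paragraph{Good orderings.}
Given an ordering of $N(v)$, put $\varepsilon_i=e(v_i)+r_i$ and $s_i=x^{\varepsilon_i}\varphi(G_i)\leq x^{\varepsilon_i}$. Then \eqref{e:branch} reads
\[
\varphi(G)\leq x^{d+1}(s_1+\dots+s_d).
\]
Call the ordering \emph{good} if the numbers $s_i$, suitably rearranged, are bounded term by term by
\begin{equation}\label{e:base}
1,\ \underbrace{x,\ \dots,\ x}_{d-2},\ x^2,
\end{equation}
and, when $d\geq4$, one of these bounds still holds after being multiplied by $0.9$. For $d=3,4,5$ respectively, a good ordering shows that $\varphi(G)$ is at most
\[
x^4(1+x+x^2)<0.962,\qquad x^5(1+2x+0.9x^2)<0.994,\qquad x^6(1+3x+0.9x^2)<0.988 .
\]
So the next lemma gives a contradiction, and completes the proofs of Theorems~\ref{t:K4} and~\ref{t:main}.

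\begin{lemma}\label{l:good}
There is a good ordering of $N(v)$.
\end{lemma}

\begin{proof}
\emph{Case 1: some $c\in N(v)$ has $e(c)=0$ and $f(c)=1$.}
Let $a$ be the neighbor of $c$ in $F$, and let $I=N(v)\setminus\{a,c\}$. The vertices of $I$ are adjacent to both $v$ and $c$, so they are pairwise nonadjacent. List $I$ first, then $a$, then $c$. We get $s_i\leq x^{i-1}$ for $i\leq d-2$, and $s_d\leq x$. By \eqref{e:out}, the vertex $c$ has degree at most $1$ in $G_{d-1}=G-N[a]-I$. So $s_{d-1}\leq\varphi(G_{d-1})\leq x^2$ by Lemma~\ref{l:low}(a), and the bounds \eqref{e:base} hold.

Suppose $d\geq4$. If $a$ were adjacent to all of $I$, then $G_{d-1}=G-N[a]$, and \eqref{e:delete} at $a$ would give $\varphi(G)\leq x+x^5\cdot x^2<1$. Hence $r_{d-1}\geq1$, and $s_{d-1}\leq x^3<0.9x^2$.

\medskip
\emph{Case 2: Case 1 does not apply, and some $w\in N(v)$ has $f(w)=0$.}
Then $w$ is central, so the other $d-1$ neighbors of $v$ are pairwise nonadjacent. We claim that each of them, say $a$, has $e(a)\geq1$. For $d=3$ this holds because $f(a)=1$ and Case~1 does not apply.

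Let $d\geq4$, and suppose $\deg a=d$. By the choice of $v$, the vertex $a$ also has a central neighbor. The only common neighbor of $a$ and $v$ is $w$. So this central neighbor is not $v$, and being adjacent to $v$, it must be $w$. Then $w$ is adjacent to the $d$ other vertices of $N[v]$ and to the $d-2$ neighbors of $a$ outside $N[v]$. This gives $\deg w\geq2d-2\geq6$, which is impossible. The claim follows.

Now list $w$ first. Then $s_i\leq x^{i-1}$ for all $i$, so the ordering is good.

\medskip
\emph{Case 3: neither case above applies.}
Now $e(u)+f(u)\geq2$ for all $u\in N(v)$. First list the vertices of a largest component of $F$, in such a way that each one after the first is adjacent in $F$ to an earlier one. Then list the rest. As $d\leq5$, any other component of $F$ has at most two vertices, and these have $f\leq1$ and thus $e\geq1$. Therefore $\varepsilon_i\geq1$ for all $i\geq2$. Moreover, $\varepsilon_d=e(v_d)+f(v_d)\geq2$.

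So the bounds \eqref{e:base} hold. Since $x<0.9$, the ordering is good unless $d\geq4$ and
\begin{equation}\label{e:tight}
(\varepsilon_1,\dots,\varepsilon_d)=(0,1,\dots,1,2).
\end{equation}
Assume that we are in this exceptional situation. The sum $\sum_i r_i$ counts the edges of $F$, so
\[
d=\sum_{i=1}^d\varepsilon_i=\sum_{u\in N(v)}\Bigl(e(u)+\tfrac12f(u)\Bigr).
\]
Every summand on the right is at least $1$, with equality only if $e(u)=0$ and $f(u)=2$. Hence $e$ vanishes on $N(v)$, and $F$ is a cycle of length $4$ or $5$.

Renumber $v_1,\dots,v_d$ along this cycle. Then \eqref{e:tight} holds for this ordering and for each of its cyclic shifts. So it suffices to find one shift in which some $\varphi(G_i)$ is at most $0.9$.

Put $J=G-N[v_2]$. The only vertices of $N[v]$ in $J$ are $v_1$ and $v_3$, and they are adjacent in $G$ because $d\geq4$. By \eqref{e:out}, the vertex $v_3$ has degree at most $2$ in $G_2=J-v_1$. If its component $T$ in $G_2$ is not a triangle, then $\varphi(G_2)<0.9$ by Lemma~\ref{l:low}(b), as required.

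If $T$ is a triangle, then some $y\in T$ is not adjacent to $v_1$, since $G$ is $K_4$-free. This $y$ has degree $2$ in $J$, and its component in $J$ contains both $T$ and $v_1$. So $\varphi(J)<0.9$ by Lemma~\ref{l:low}(b). But $J$ is the first of the graphs $G_i$ for the shift $v_2,\dots,v_d,v_1$, and thus that shift is good.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

Keep $x=2^{-1/3}$. We now know that $\varphi\leq1$ on all $K_4$-free graphs, and rereading Section~\ref{s:K4} gives slightly more.

\emph{Equality.}
For $d\geq3$, every branch of the argument ends in the strict inequality $\varphi(G)<1$. For $d\leq2$, Lemma~\ref{l:low}(b) gives the same for every connected graph other than a triangle. As $\varphi$ is multiplicative over components, a $K_4$-free graph has $\bb(G)=2^{|G|/3}$ exactly when it is a disjoint union of triangles.

\emph{Vertices of degree at most three.}
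For $d=3$, the proof of Lemma~\ref{l:good} uses neither $\varphi(G)>1$ nor the bound on the maximum degree. Together with Lemma~\ref{l:low}(b), applied componentwise, it shows that $\varphi(G)\leq x^4+x^5+x^6$ whenever a $K_4$-free graph has a vertex of degree at most $3$ outside its triangle components. This is the stronger statement carried through the induction in~\cite[Appendix A]{ANT}; here it is only a by-product.

As in~\cite{ANT}, the exact value of $c'_3$ is left undetermined.

\end{document}
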